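\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*), ref=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\eps}{\epsilon}
\newcommand{\reports}{\mathcal R}

\title{Winner-take-all Forecasting Competitions\\ Are Accurate in Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

We analyze the standard forecasting competition, in which $n$ forecasters
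predict $m$ events and the best total Brier score wins.  In every Bayes-Nash
equilibrium, with probability $1-\delta$, the winner's true beliefs would
have scored within $O(\log(n/\delta))$ of the best of all the forecasters'
beliefs.  This bound is tight and does not depend on $m$.  It implies that
$O(\log(n/\delta)/\eps^2)$ events select an $\eps$-optimal forecaster, which
Monroe, Thilagar, Hsu, and Frongillo conjectured for some equilibrium.  We
show that an equilibrium exists when the event probabilities are bounded away
from zero and one and $m$ is at least a constant times $\log n$, and that
existence can fail without such a condition.  We also show that forecasters
who are in contention report nearly truthfully.

\thispagestyle{empty}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

We ask whether a forecasting competition picks a good forecaster when the
contestants play to win.  The usual rule in forecasting tournaments and
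machine learning contests is to score every prediction, add up the scores,
and give the prize to the highest total.  This rule, called \emph{Simple
Max}, is not truthful \citep{LW07}.  One line of work responds by designing
other mechanisms.  Another describes strategic play under Simple Max, but only
for very few events, for two forecasters, or for forecasters who all have the
same information.  Neither tells us whether the rule in common use selects the
right winner.  We show that it does, and that up to a constant factor it needs
no more events than it would with honest forecasters.

The benchmark is set by \citet{FGTW21}.  If $n$ forecasters report their
beliefs, then $O(\log(n/\delta)/\eps^2)$ independent events suffice for Simple
Max to select, with probability $1-\delta$, a forecaster whose mean squared
error is within $\eps$ of the best.  \citet{MTHF25} began the strategic
analysis of Simple Max with many events.  They conjectured that the same
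number of events suffices in \emph{some} Bayes-Nash equilibrium.

A natural plan is to prove that equilibrium reports are close to beliefs, and
then to apply the nonstrategic bound.  An example of \citet{MTHF25} rules this
plan out.  One forecaster knows the bias of each of $m$ coins and her
opponents know nothing.  If everyone were nearly truthful, she would gain by
moving her predictions a constant distance toward theirs, which protects her
lead.  So there is no approximately truthful equilibrium, however large $m$
is.

Our approach allows large misreports and shows that they rarely affect the
result.  Fix an equilibrium, and call a misreport large if its squared
distance from the belief, summed over all events, exceeds a suitable multiple
of $\log(n/\delta)$.  A small misreport changes the total score by only
$O(\log(n/\delta))$.  A large misreport scores strictly worse than the belief
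on all but a tiny set of outcomes.  A forecaster can therefore replace her
large misreports by the truth, leave her other reports alone, and risk almost
nothing.  In equilibrium she must gain almost nothing as well.  Hence a loser
either scored about as well as her belief, or would have lost with her belief
too.  In both cases the winner's score is nearly as good as the loser's
truthful score.

This argument applies to every equilibrium, but the conjecture also asserts
that there is one.  That is a separate matter, because payoffs jump at ties.
We give a two-forecaster instance with no equilibrium
(Example~\ref{ex:none}).  The obstruction is a report that predicts every
event with certainty: its owner cannot break a tie by a small move without
giving up the outcome that she predicted.  Our most technical result shows
that, with enough uncertain events, such a report can be replaced by a random
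report that does at least as well even if it loses all ties.  Existence then
follows from a theorem of \citet{Reny99}.

\paragraph{Summary of Results.}
We assume a common prior under which each forecaster, given her information,
regards the events as independent.  The mechanism does not use the prior.

\begin{itemize}
\item In every equilibrium, with probability $1-\delta$, the total Brier loss
of the winner's belief exceeds that of the best belief by at most
$13\ln(6n/\delta)$ (Theorem~\ref{thm:main}).  The order of this bound cannot
be improved.

\item Every equilibrium selects an $\eps$-optimal forecaster from
$O(\log(n/\delta)/\eps^2)$ events (Corollary~\ref{cor:accuracy}).  The rate
$\log n/\eps^2$ is tight for Simple Max.  If some forecaster knows the true
probabilities, then $O(\log(n/\delta)/\eps)$ events suffice.

\item For any number of forecasters, one who has a chance of a clear lead, and
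is not assured of it, reports within total squared distance
$O(\log(nm/\delta))$ of her belief (Theorem~\ref{thm:truthful}).

\item Under a standard condition on the signals, an equilibrium exists if
reports have finite precision.  It also exists with real-valued reports if the
event probabilities lie in $[c,1-c]$ and $m \geq C(c)\ln n$
(Theorem~\ref{thm:exist}).  The conjecture holds in both cases.  For
real-valued reports and arbitrary instances its existence assertion is false.
\end{itemize}

The accuracy bound extends to approximate equilibria, to several prizes and
risk-averse contestants, and to limited dependence among events.  A weaker
form holds for any bounded loss function.

\paragraph{Related Work.}
\citet{LW07} and \citet{OS06} show that competition distorts the forecast of a
single quantity, and \citet{HK03} show that risk taking can make a contest
select poorly.  \citet{A19} studies luck in tournaments of honest forecasters.

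The closest work is \citet{MTHF25}.  In addition to the example and the
conjecture above, they prove approximate truthfulness for two forecasters.
Their guarantee holds on each event separately, and it assumes conditions on a
forecaster's beliefs about her opponent's report.  Ours bounds the total error,
holds in equilibrium for any $n$, and assumes conditions only on the
information structure.  \citet{FHMT26} study forecasters with identical
information.  They show that symmetric equilibria exist, and they characterize
equilibria when $n$ is at least exponential in $m$.

Among alternative mechanisms, the event lotteries of \citet{WFVPK23} are
truthful, and need order $n\log n$ events for constant $\eps$ and $\delta$
\citep{FGTW21}.  \citet{FGTW21} obtain $O(\log(n/\delta)/\eps^2)$ with
multiplicative weights and a suitably small learning rate, and \citet{FLTW23}
extend this to correlated events.  Those guarantees need only undominated
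strategies and no common prior, so they apply under weaker behavioral
assumptions than ours.  They do not apply to Simple Max.

Bounding all equilibria by means of one deviation is the usual method for the
price of anarchy \citep[see][]{RST17}.  \citet{MTHF25} compare two reports
outcome by outcome, as we do, to prove that hedging is profitable.  The fact
that a report is unlikely to beat the true belief by much is familiar from the
mixability of the square loss \citep{V01}, and is analogous to the competitive
optimality of \citet{BC80}.  Example~\ref{ex:none} is in the spirit of the
game without a value of \citet{SW57}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Forecasters.}
There are $n\geq 2$ forecasters and $m$ binary events with outcome
$y\in\{0,1\}^m$.  Forecaster $i$ observes a signal $x_i$ in a Polish space.  An
\emph{instance} is a commonly known joint distribution of $y$ and
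$x=(x_1,\ldots,x_n)$.  The \emph{belief} of $i$ is $p_i=\E[y\mid x_i]$.  We
assume throughout that, for each $i$, the events are independent conditional
on $x_i$.  Signals of different forecasters may be correlated.

An instance has a \emph{ground truth} if the events are also independent
conditional on $x$.  We then write $\theta=\E[y\mid x]$.  The \emph{accuracy}
of $i$ is $1-\norm{p_i-\theta}^2/m$, where the norm is Euclidean.  She is
\emph{$\eps$-optimal} if nobody's accuracy exceeds hers by more than $\eps$.
Accuracy is a property of beliefs, not of reports.

In a \emph{product instance}, $x_i=(x_{i1},\ldots,x_{im})$ and the tuples
$(y_t,x_{1t},\ldots,x_{nt})$ are independent across $t$.  Such an instance
satisfies our standing assumption and has a ground truth.  The Bayesian model
of \citet{MTHF25} is the special case in which signals are independent across
forecasters too.

\paragraph{Competitions.}
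Each forecaster submits a report $r_i$ from a set $\reports\subseteq[0,1]^m$,
which is either the whole cube or finite.  Unless we say otherwise it is the
cube.  Let $\rho=\max_{p\in[0,1]^m}\min_{r\in\reports}\norm{r-p}^2$.  Thus
$\rho=0$ for the cube, and $\rho\leq 1$ for a grid of spacing at most
$2/\sqrt m$.  The \emph{loss} of a vector $r$ is
\[
L(r)=\norm{r-y}^2 .
\]
We call $L(p_i)$ the \emph{truthful loss} of $i$, and
$D_i=\norm{r_i-p_i}^2$ the \emph{size} of her misreport.  Both are totals over
the $m$ events.

Forecasters are ranked by increasing loss, with ties broken uniformly at
random.  Forecaster $i$ receives utility $u_i(k)\in[0,1]$ from rank $k$, where
$u_i$ is nonincreasing.  In \emph{Simple Max} the first-ranked forecaster, the
\emph{winner} $w$, receives utility one and the others receive zero.

\paragraph{Equilibrium.}
A strategy maps a forecaster's signal and an independent private random seed
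to a report.  A profile of strategies is a \emph{$\xi$-equilibrium} if no
forecaster can raise her expected utility by more than $\xi$ by changing her
strategy.  A (Bayes-Nash) \emph{equilibrium} is the case $\xi=0$.

\paragraph{Concentration.}
We use the following bound repeatedly.

\begin{theorem}[\citealp{H63}]
\label{thm:hoeffding}
Let $X$ be a sum of independent variables that lie in intervals of lengths
$b_1,b_2,\ldots$.  For $s>0$, each of $\Prob[X-\E X\geq s]$ and
$\Prob[X-\E X\leq -s]$ is at most $\exp(-2s^2/\sum_t b_t^2)$.  The same bound,
with $\sum_t b_t^2=\ell$, holds for the sum of $\ell$ draws without
replacement from a list of numbers in $[0,1]$.
\end{theorem}

\section{An Upper Bound on the Winner's Truthful Loss}
\label{sec:accuracy}

This section compares the equilibrium winner with the forecaster who would win
if all were honest.  We first state the bound, derive its consequences, and
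show that it is tight.  The proof is in Sections~\ref{sec:cost}
and~\ref{sec:deviation}, and extensions are in Section~\ref{sec:ext}.

\begin{theorem}
\label{thm:main}
In every equilibrium of Simple Max, with probability at least $1-\delta$,
\[
L(p_w)\leq \min_i L(p_i)+13\bigl(\ln(6n/\delta)+\rho/2\bigr).
\]
\end{theorem}

\begin{corollary}
\label{cor:accuracy}
Suppose the instance has a ground truth, and let
$\Lambda=\ln(12n/\delta)+\rho/2$.  In every equilibrium of Simple Max, with
probability at least $1-\delta$,
\[
\norm{p_w-\theta}\leq\min_i\norm{p_i-\theta}+6\sqrt\Lambda .
\]
On this event the winner is $\eps$-optimal if $m\geq 144\Lambda/\eps^2$, and
also if $m\geq 36\Lambda/\eps$ and some $p_i$ equals $\theta$.
\end{corollary}

\begin{proof}
Let $e_i=\norm{p_i-\theta}$, and let $*$ be an index minimizing $e_i$.
Condition on $x$ and apply Lemma~\ref{lem:cost} below, with $\theta$ as the
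mean and $\eta=\delta/(12n)$.  Except with probability
$(n+1)\eta\leq\delta/2$,
\[
L(p_i)-L(\theta)\geq e_i^2-\sqrt{2\Lambda}\,e_i \quad\text{for all } i,
\qquad
L(p_*)-L(\theta)\leq e_*^2+\sqrt{2\Lambda}\,e_* .
\]
By Theorem~\ref{thm:main}, $L(p_w)\leq L(p_*)+13\Lambda$ except with
probability $\delta/2$.  Together these give
\[
\bigl(e_w-\sqrt{\Lambda/2}\bigr)^2\leq
\bigl(e_*+\sqrt{\Lambda/2}\bigr)^2+13\Lambda ,
\]
so $e_w\leq e_*+(\sqrt2+\sqrt{13})\sqrt\Lambda\leq e_*+6\sqrt\Lambda$.  As
$e_i\leq\sqrt m$, the accuracy gap $(e_w^2-e_*^2)/m$ is at most
$12\sqrt{\Lambda/m}$.  If $e_*=0$ it is at most $36\Lambda/m$.
\end{proof}

Differences between truthful losses are typically of order $\sqrt m$ or more,
which dwarfs the slack in Theorem~\ref{thm:main}.  So strategic play usually
does not change the identity of the winner at all.

\begin{corollary}
\label{cor:same}
Fix a one-event instance in which $(p_i-y)^2-(p_j-y)^2$ has positive variance
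for all $i\neq j$, and take $m$ independent copies.  In every equilibrium,
with probability $1-O(\log m/\sqrt m)$, the winner is the unique minimizer of
truthful loss.
\end{corollary}

\begin{proof}
By the Berry--Esseen theorem,
$\Prob[\,|L(p_i)-L(p_j)|\leq s\,]=O((s+1)/\sqrt m)$ for each pair.  Take
$s=13\ln(6nm)$ and apply Theorem~\ref{thm:main} with $\delta=1/m$.
\end{proof}

The next example shows that the slack $\log(n/\delta)$ is needed.  Truthful
play would select the informed forecaster with certainty, so the error is
entirely due to incentives.

\begin{example}
\label{ex:tight}
Let $\delta\leq 1/8$, $d=\lfloor\log_2((n-1)/(4\delta))\rfloor$, and
$m\geq d$.  The first $d$ events are fair coins and the rest never occur.
Forecaster~1 observes $y$ and has truthful loss $0$.  The others observe
nothing and have truthful loss $d/4$.  It is an equilibrium for forecaster~1
to report $y$ and for each other forecaster to guess one of the $2^d$ possible
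outcomes uniformly at random.

In any equilibrium, let $N$ be the number of reports equal to $y$ and let
$U_1$ be the probability that forecaster~1 wins.  Then
$U_1\leq\E[1/\max(N,1)]\leq 2\E[1/(N+1)]$.  An uninformed forecaster who
switches to a uniform guess wins with probability at least
$2^{-d}\E[1/(N+1)]$.  Summing over these forecasters gives
$1-U_1\geq(n-1)2^{-d-1}U_1\geq 2\delta U_1$.  Thus, with probability greater
than $\delta$, the winner's truthful loss exceeds the best by
$d/4=\Omega(\log(n/\delta))$.
\end{example}

The dependence on $n$ and $\eps$ in Corollary~\ref{cor:accuracy} is also
tight.  \citet{FGTW21} prove a lower bound of this order for arbitrary
beliefs.  Beliefs that come from a common prior are more constrained, so we
give a separate construction in Appendix~\ref{app:accuracy}.

\begin{proposition}
\label{prop:lower}
There is a constant $C$ such that, if $n\geq C$ and
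$C\ln n\leq m\leq \ln n/(C\eps^2)$, then some product instance has an
equilibrium, and in each of its equilibria the winner is $\eps$-optimal with
probability at most $1/2$.
\end{proposition}

\subsection{The Cost of a Misreport}
\label{sec:cost}

A misreport of size $D$ adds $D$ to the expected loss, but its random effect
is only of order $\sqrt D$.  The number of events plays no role.

\begin{lemma}
\label{lem:cost}
Let $y$ have independent coordinates with mean $p$.  Fix $r\in[0,1]^m$, and
let $D=\norm{r-p}^2$ and $\Lambda\geq\ln(1/\eta)>0$.  Each of the inequalities
\[
D-\sqrt{2\Lambda D}\;\leq\; L(r)-L(p)\;\leq\; D+\sqrt{2\Lambda D}
\]
fails with probability at most $\eta$.
\end{lemma}

\begin{proof}
We have $L(r)-L(p)=D+2\sum_t(r_t-p_t)(p_t-y_t)$.  The summands are
independent, have mean zero, and lie in intervals of lengths $2|r_t-p_t|$.  If
$D>0$, Theorem~\ref{thm:hoeffding} bounds each tail at distance $s$ by
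$\exp(-s^2/(2D))$.  The case $D=0$ is trivial.
\end{proof}

\subsection{Withdrawing Large Misreports}
\label{sec:deviation}

We prove a more general statement.  Theorem~\ref{thm:main} follows by
combining its two parts for $k=g=1$, $\xi=0$, and $\eta=\delta/(6n)$.

\begin{proposition}
\label{prop:main}
Fix a rank $k<n$ with $u_i(k)-u_i(k+1)\geq g>0$ for all $i$.  Let
$\eta\in(0,1)$ and $\Lambda=\ln(1/\eta)+\rho/2$.  In every $\xi$-equilibrium,
with probability at least $1-n(6\eta+\xi)/g$, both of the following hold.
\begin{enumerate}
\item\label{part:own} For every $i$,
$L(r_i)-L(p_i)\geq\max\{-\Lambda/2,\;D_i/2-\Lambda\}$.
\item\label{part:other} For every $j$ ranked in the top $k$ and every $i$
ranked outside it, $L(r_j)\leq L(p_i)+12\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q_i$ be a point of $\reports$ nearest to $p_i$, so that
$\norm{q_i-p_i}^2\leq\rho\leq2\Lambda$.  Let $G_i$ be the event that
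\[
|L(r_i)-L(p_i)-D_i|\leq\sqrt{2\Lambda D_i}
\qquad\text{and}\qquad
L(q_i)\leq L(p_i)+4\Lambda .
\]
Conditional on the signal and seed of $i$, the vectors $p_i,q_i,r_i$ are fixed
and $y$ has independent coordinates with mean $p_i$.  By Lemma~\ref{lem:cost},
$G_i$ fails with probability at most $3\eta$.

On $G_i$, part~\ref{part:own} holds for $i$, because
$D-\sqrt{2\Lambda D}=(\sqrt D-\sqrt{\Lambda/2})^2-\Lambda/2$ and
$\sqrt{2\Lambda D}\leq D/2+\Lambda$.  We also have, on $G_i$,
\begin{align}
D_i\leq 8\Lambda &\implies L(r_i)\leq L(p_i)+12\Lambda, \label{eq:small}\\
D_i> 8\Lambda &\implies L(r_i)> L(p_i)+4\Lambda\geq L(q_i). \label{eq:large}
\end{align}

Consider the deviation in which $i$ draws $r_i$ as before, submits it if
$D_i\leq8\Lambda$, and submits $q_i$ otherwise.  This is a valid strategy,
since she knows $D_i$.  Let $T$ be the loss of the forecaster ranked $k$th in
the original profile.  Let $B_i$ be the event that $G_i$ holds,
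$D_i>8\Lambda$, $i$ is originally ranked outside the top $k$, and $L(q_i)<T$.
We compare the two plays with the same signals, seeds, tie-breaking order, and
outcome.
\begin{itemize}
\item On $G_i$, the deviation either changes nothing or, by \eqref{eq:large},
strictly lowers her loss.  Her utility does not decrease.
\item On $B_i$, at most $k-1$ opponents have loss at most $L(q_i)$.  She moves
into the top $k$ and gains at least $g$.
\item Outside $G_i$, she loses at most $1$.
\end{itemize}
The equilibrium condition gives $g\Prob[B_i]-3\eta\leq\xi$.  Hence
$G_i\setminus B_i$ holds for all $i$, except with probability
$n(3\eta+(3\eta+\xi)/g)\leq n(6\eta+\xi)/g$.

Suppose it does, and let $i$ be ranked outside the top $k$.  If
$D_i\leq8\Lambda$, then $T\leq L(r_i)\leq L(p_i)+12\Lambda$ by
\eqref{eq:small}.  If $D_i>8\Lambda$, then $T\leq L(q_i)\leq L(p_i)+4\Lambda$
because $B_i$ fails.  Every $j$ in the top $k$ has $L(r_j)\leq T$, which
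proves part~\ref{part:other}.
\end{proof}

\subsection{Other Prizes, Events, and Losses}
\label{sec:ext}

Suppose the top $k<n$ ranks receive prizes $z_1\geq\cdots\geq z_k>0$ and the
rest receive nothing.  Let each forecaster have any nondecreasing concave
utility $v_i$ for money, scaled so that $v_i(0)=0$ and $v_i(z_1)=1$.
Concavity gives $v_i(z_k)\geq z_k/z_1$, so Proposition~\ref{prop:main} applies
with $g=z_k/z_1$.  With probability $1-\delta$, no prize winner has a truthful
loss more than $13\ln(6nz_1/(\delta z_k))$ above that of a forecaster who wins
nothing.  This holds for all such risk attitudes.

Independence was used only in Lemma~\ref{lem:cost}.  Suppose instead that each
forecaster's posterior splits the events into independent blocks of size at
most $\kappa$.  By Cauchy--Schwarz, the squared ranges of the block sums total
at most $4\kappa D$.  So Proposition~\ref{prop:main} holds with
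$\Lambda=\kappa\ln(1/\eta)+\rho/2$.

Finally, allow arbitrary outcomes and predictions, with a loss in $[0,1]$ on
each event.  Keep the standing independence assumption, let $L$ be the total
loss, and let $p_i$ be a feasible report that minimizes $\E[L(r)\mid x_i]$.
This covers classification contests.

\begin{proposition}
\label{prop:general}
In this setting, in every equilibrium of Simple Max, with probability at least
$1-\delta$, we have $L(p_w)\leq\min_iL(p_i)+3\sqrt{2m\ln(4n/\delta)}$.
\end{proposition}

\begin{proof}
Let $\eta=\delta/(4n)$ and $s=\sqrt{2m\ln(1/\eta)}$.  Redefine $D_i\geq0$ as
the expectation of $L(r_i)-L(p_i)$ given the signal and seed of $i$, and $G_i$
as the event $|L(r_i)-L(p_i)-D_i|\leq s$.  By Theorem~\ref{thm:hoeffding},
$G_i$ fails with probability at most $2\eta$.  Repeat the proof of
Proposition~\ref{prop:main} with $q_i=p_i$ and threshold $s$ in place of
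$8\Lambda$.  On $G_i$, $D_i\leq s$ implies $L(r_i)\leq L(p_i)+2s$, and $D_i>s$
implies $L(r_i)>L(p_i)$.  Except with probability $4n\eta$, we obtain
$L(p_w)-s\leq L(r_w)\leq L(p_i)+2s$ for all $i\neq w$.
\end{proof}

\section{Approximate Truthfulness of Contenders}
\label{sec:truthful}

We now turn from the choice of winner to the reports themselves.  Define the
\emph{truthful lead} of $i$ as
\[
\lead_i=\min_{j\neq i}L(p_j)-L(p_i).
\]
It depends on the signals and the outcome, and not on the strategies.  The
next theorem says that a forecaster misreports substantially only when she is
almost sure to have a clear truthful lead, or almost sure not to.  The hedging
forecaster from the introduction is of the first kind.

\begin{theorem}
\label{thm:truthful}
Consider a product instance.  Let $\delta\in(0,1/2]$,
$\Lambda=\ln(12n(m+1)/\delta^2)$, and
$\pi_i=\Prob[\lead_i\geq13\Lambda\mid x_i]$.  In every equilibrium of Simple
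Max and for every $i$,
\[
\Prob\bigl[\,\norm{r_i-p_i}^2>53\Lambda\ \text{ and }\
\delta\leq\pi_i\leq1-\delta\,\bigr]\leq\delta .
\]
\end{theorem}

For equally skilled forecasters, this gives truthfulness in the long run: the
mean squared misreport per event is $O(\log m/m)$.  The proof of the following
corollary is in Appendix~\ref{app:truthful}.

\begin{corollary}
\label{cor:equal}
Fix a one-event instance with finite signal sets in which every combination of
signals and outcome has positive probability, no belief is constant, and all
forecasters have the same expected truthful loss.  Take $m$ independent
copies.  For large $m$ an equilibrium exists, and in every equilibrium
$\max_i\norm{r_i-p_i}^2=O(\log m)$ with probability $1-o(1)$.
\end{corollary}

To prove the theorem we show that a contender has a noticeable chance of a
narrow lead, and that a narrow lead is incompatible with a large misreport.
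The first step is a standard hybrid argument, which we will use again in
Appendix~\ref{app:exist}.

\begin{lemma}
\label{lem:hybrid}
Let $f$ be a function of $m$ independent variables that changes by at most $2$
when any one of them changes.  For every real $s$,
\[
\Prob[s\leq f\leq s+2]\geq\frac{\Prob[f\leq s]\,\Prob[f\geq s]}{m+1}.
\]
\end{lemma}

\begin{proof}
Draw two independent inputs, and change the first into the second one
coordinate at a time.  Each of the $m+1$ resulting inputs has the original
distribution.  If $f\leq s$ at the start and $f\geq s$ at the end, then the
first input with $f\geq s$ has $f\leq s+2$.  Take a union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truthful}]
Let $\eta=e^{-\Lambda}$.  Let $H$ be the event of Proposition~\ref{prop:main}
for $k=1$, which fails with probability at most $6n\eta$.  Let $N_i$ be the
event $13\Lambda\leq\lead_i\leq13\Lambda+2$.

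On $H$ we have $L(p_w)\leq L(p_i)+12.5\Lambda$, so on $H\cap N_i$ the winner
is $i$.  Part~\ref{part:other} then gives
$L(r_i)-L(p_i)\leq\lead_i+12\Lambda\leq25\Lambda+2$.  By part~\ref{part:own},
$D_i\leq52\Lambda+4\leq53\Lambda$.  Therefore
$\Prob[N_i\text{ and }D_i>53\Lambda]\leq6n\eta$.

Condition on the signal and seed of $i$, which determine $D_i$ and $\pi_i$.
The tuples $(y_t,(x_{jt})_{j\neq i})$ remain independent.  Changing one of
them changes each truthful loss by at most $1$, and so changes $\lead_i$ by at
most $2$.  If $\delta\leq\pi_i\leq1-\delta$, Lemma~\ref{lem:hybrid} shows that
$N_i$ has conditional probability at least $\delta/(2(m+1))$.  The probability
in the theorem is thus at most $12n(m+1)\eta/\delta=\delta$.
\end{proof}

\section{Existence of Equilibrium}
\label{sec:exist}

In this section we supply the equilibria to which the preceding results apply.
Call the signals \emph{absolutely continuous} if their joint distribution is
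absolutely continuous with respect to the product of its marginals.  This
holds if the signal sets are finite, if the signals are independent, or if
they are independent conditional on $y$.  With such signals and a finite
report set, an equilibrium exists by Theorem~1 of \citet{MW85}.  Real-valued
reports are harder.

\begin{theorem}
\label{thm:exist}
For every $c\in(0,1/2]$ there is a constant $C(c)$ with the following
property.  Suppose the signals are absolutely continuous, the instance has a
ground truth $\theta\in[c,1-c]^m$ almost surely, and $m\geq C(c)\ln n$.  Then
Simple Max with reports in $[0,1]^m$ and uniform tie-breaking has an
equilibrium.
\end{theorem}

Together with Corollary~\ref{cor:accuracy}, this gives the conclusion
conjectured by \citet{MTHF25}, and gives it for all equilibria.

\begin{corollary}
\label{cor:conj}
Consider a product instance with absolutely continuous signals, and let
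$m\geq144(\ln(12n/\delta)+1)/\eps^2$.  Suppose that either
\begin{enumerate}
\item $\reports$ is finite with $\rho\leq 2$, or
\item $\reports=[0,1]^m$, $\theta\in[c,1-c]^m$ almost surely, and
$m\geq C(c)\ln n$.
\end{enumerate}
Then Simple Max has an equilibrium, and every equilibrium selects an
$\eps$-optimal forecaster with probability at least $1-\delta$.
\end{corollary}

Some condition of this kind is necessary, for every number of events.

\begin{example}
\label{ex:none}
There are two forecasters.  Their signals are independent bits, each equal to
$1$ with probability $1/3$.  The first event occurs exactly when the bits
differ, and the other $m-1$ events never occur.  This instance lies in the
model of \citet{MTHF25}.

Fix any strategy of one forecaster, and let $\alpha_b$ be the probability that
she reports the zero vector on signal $b$.  Let her opponent report the zero
vector on signal $0$, and $(\gamma,0,\ldots,0)$ on signal $1$.  The table
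bounds the opponent's probability of a strict win minus that of a strict loss,
in the limit $\gamma\downarrow0$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
(opponent's signal, her signal) & $(0,0)$ & $(0,1)$ & $(1,0)$ & $(1,1)$\\ \hline
probability & $4/9$ & $2/9$ & $2/9$ & $1/9$\\ \hline
lower bound & $1-\alpha_0$ & $\alpha_1-1$ & $2\alpha_0-1$ & $1-2\alpha_1$\\ \hline
\end{tabular}
\end{center}
The weighted sum is $1/9$, whatever $\alpha_0$ and $\alpha_1$ are.  So every
strategy has replies that win with probability arbitrarily close to, or above,
$1/2+1/18$.  In any profile someone wins with probability at most $1/2$.
Hence there is no $\xi$-equilibrium for $\xi<1/18$.
\end{example}

The proof of Theorem~\ref{thm:exist} has two steps.  We first show that a
forecaster never needs to rely on ties.  We then deduce existence from the
semicontinuity of the probability of a strict win.

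\subsection{Replacing a Vertex Report}
\label{sec:vertex}

A report with a coordinate in $(0,1)$ can be nudged up or down in that
coordinate, and one of the two directions wins any given tie.  A vertex of the
cube can only be moved inward.  The following lemma gives a substitute for it.

\begin{lemma}
\label{lem:vertex}
For every $c\in(0,1/2]$ there is $C(c)$ such that the following holds when
$m\geq C(c)\ln n$.  For each $v\in\{0,1\}^m$ there is a random report $z$,
whose distribution depends only on $v$ and $c$, with this property.  For any
$n-1$ fixed opposing reports and any independent events with probabilities in
$[c,1-c]$, the probability that $z$ has strictly smaller loss than every
opponent is at least the probability that $v$ wins under uniform tie-breaking.
\end{lemma}

The report $z$ moves slightly inward in every coordinate, and further inward
on a small random set $K$ of coordinates.  The slight move beats $v$ on all
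outcomes far from $v$.  On outcomes close to $v$, $z$ may lose where $v$ wins.
For each such outcome, however, $z$ typically wins many others, obtained by
flipping coordinates in $K$, and their total probability is exponentially
larger.  The full proof is in Appendix~\ref{app:exist}.

\subsection{Payoff Security}
\label{sec:security}

We use two known results.  A game is \emph{payoff secure} if, for every
profile $\sigma$, player $i$, and $\gamma>0$, player $i$ has a strategy that
earns at least her payoff at $\sigma$ minus $\gamma$ against all profiles in
some neighborhood of $\sigma_{-i}$.

\begin{theorem}[\citealp{Reny99}, special case of Corollary 3.3]
\label{thm:reny}
Suppose the strategy sets of a game are nonempty compact convex subsets of
topological vector spaces, and the payoffs are bounded, quasiconcave in each
player's own strategy, and have constant sum.  If the game is payoff secure,
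then it has a Nash equilibrium in these strategy sets.
\end{theorem}

Identify a strategy of $i$ with the joint distribution of $(x_i,r_i)$.  These
\emph{distributional strategies} form a convex set that is compact in the weak
topology.  The following fact is part of the proof of Theorem~1 of
\citet{MW85}; see also \citet{B88}.

\begin{theorem}[\citealp{MW85}]
\label{thm:mw}
Suppose the signals are absolutely continuous, $f$ is bounded and measurable,
and the functions $f(x,\cdot)$ are equicontinuous.  Then
$\E[f(x,r_1,\ldots,r_n)]$ is continuous in the profile of distributional
strategies.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $U_i(\sigma)$ be the probability that $i$ wins, and let
$V_i(\sigma)\leq U_i(\sigma)$ be the probability that her loss is strictly
smallest.  The payoffs $U_i$ are linear in $\sigma_i$ and sum to one.  By
Theorem~\ref{thm:reny}, it suffices to prove payoff security.

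We have
\[
V_i(\sigma)=\sup_{N\geq1}\;
\E\Bigl[\min\Bigl\{1,\;N\bigl(\min_{j\neq i}L(r_j)-L(r_i)\bigr)^+\Bigr\}\Bigr].
\]
After averaging over $y$ given $x$, each integrand is Lipschitz in the
reports, uniformly in $x$.  By Theorem~\ref{thm:mw}, $V_i$ is a supremum of
continuous functions, and so is lower semicontinuous.

For $\lambda\in(0,1)$, define a strategy $\sigma_i^\lambda$ as follows.  Draw
$r_i$ according to $\sigma_i$.  If it is a vertex, submit the random report of
Lemma~\ref{lem:vertex}.  Otherwise let $t$ be its first coordinate in $(0,1)$,
and add $\pm\lambda\min(r_{it},1-r_{it})$ to that coordinate with a uniformly
random sign.

Condition on all signals and original reports.  The events are then
independent with probabilities in $[c,1-c]$.  If $r_i$ is a vertex, the new
report wins strictly with at least the probability that $r_i$ wins.  If it is
not, fix $y$ as well.  A strict win remains a strict win for small $\lambda$.
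A tie for first place, which was worth at most $1/2$, becomes a strict win with
probability $1/2$.  By Fatou's lemma,
\[
\liminf_{\lambda\downarrow0}V_i(\sigma_i^\lambda,\sigma_{-i})\geq U_i(\sigma).
\]
Given $\gamma>0$, choose $\lambda$ with
$V_i(\sigma_i^\lambda,\sigma_{-i})>U_i(\sigma)-\gamma$.  By lower
semicontinuity this inequality persists when $\sigma_{-i}$ on the left is
replaced by any nearby profile.  Since $U_i\geq V_i$, the game is payoff
secure.
\end{proof}

\section{Conclusions}
\label{sec:conc}

Strategic play under Simple Max can distort reports a great deal, but it costs
only $O(\log(n/\delta))$ in the winner's total truthful loss.  An organizer
who wants to identify a good forecaster therefore needs about as many events
as she would with honest contestants.  One who also wants to use the forecasts
can rely on the contenders, but not necessarily on a runaway leader or on
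those far behind.

The common prior cannot simply be dropped.  Suppose that one forecaster is
certain that no event will occur, another is certain that all will, and the
events are in fact independent with probability $0.3$.  Reports of $0$ and
$0.2$ on every event form an equilibrium, since each forecaster is sure that
she will win.  Yet the second, less accurate, forecaster wins with probability
tending to one.  This example uses extreme beliefs and a weakly dominated
report.  It remains open what can be guaranteed when forecasters are only
mildly miscalibrated.

Two further questions concern the other results.  Theorem~\ref{thm:truthful}
bounds the total squared misreport, and we do not know whether contenders must
be nearly truthful on each single event.  Theorem~\ref{thm:exist} requires
uncertainty to remain after all signals are pooled.  Does an equilibrium exist
for many identically distributed events when only the individual beliefs are
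bounded away from zero and one?

\appendix

\section{Proofs from Section~\ref{sec:accuracy}}
\label{app:accuracy}

\noindent{\bf Proposition~\ref{prop:lower} (Restatement).}
{\em There is a constant $C$ such that, if $n\geq C$ and
$C\ln n\leq m\leq \ln n/(C\eps^2)$, then some product instance has an
equilibrium, and in each of its equilibria the winner is $\eps$-optimal with
probability at most $1/2$.}

\begin{proof}
The hypotheses force $\eps\leq1/C$.  Let $b=\lfloor\log_2(n-1)\rfloor$,
$e=\lfloor16\eps m\rfloor+1$, and $s=\lfloor(m-e)/(2b)\rfloor$.  For large $C$
we have $s\geq m/(8b)\geq1$.  Split the events into $b$ pairs of blocks
$B_{l,0},B_{l,1}$, each of size $s$, and a remainder $B_*$ with
$e\leq|B_*|<e+2b$.

Draw each $\theta_t$ independently and uniformly from $\{1/4,3/4\}$, and let
event $t$ occur with probability $\theta_t$.  Forecaster $i$ observes
$\theta_t$ for $t$ in a fixed set $S_i$.  The set $S_1$ is the union of $B_*$
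and all the blocks $B_{l,0}$.  Every other $S_i$ consists of one block from
each pair, and each of the $2^b$ choices is used.  Every $\theta_t$ is
observed by someone, so $\theta$ is the ground truth.  An equilibrium exists
by Theorem~\ref{thm:exist}, whose proof does not use this proposition.  Since
$\norm{p_i-\theta}^2=(m-|S_i|)/16$ and $|B_*|>16\eps m$, only forecaster~1 is
$\eps$-optimal.

Let $W_t=1/4-(\theta_t-y_t)^2$.  These variables are independent, and equal
$3/16$ with probability $3/4$ and $-5/16$ otherwise.  Write
$W(S)=\sum_{t\in S}W_t$ and $\Delta_l=W(B_{l,1})-W(B_{l,0})$.  As
$L(p_i)=m/4-W(S_i)$,
\[
L(p_1)-\min_{j\neq1}L(p_j)=\sum_{l=1}^b\Delta_l^+-W(B_*).
\]
Each $\Delta_l$ is a sum of $s$ independent symmetric variables in
$\{0,\pm1/2\}$, with $\E\Delta_l^2=3s/32$ and $\E\Delta_l^4\leq s^2/20$.
H\"older's inequality gives
\[
\E\Delta_l^+=\tfrac12\E|\Delta_l|\geq
\frac{(\E\Delta_l^2)^{3/2}}{2(\E\Delta_l^4)^{1/2}}\geq\frac{\sqrt s}{16}.
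\]
The $\Delta_l^+$ are independent with variance at most $s$.  By Chebyshev's
inequality, for large $C$, with probability at least $3/4$,
\[
\sum_l\Delta_l^+\geq b\sqrt s/32=\Omega(\sqrt{m\ln n}).
\]
On the other hand,
\[
W(B_*)+13\ln(24n)=O(\eps m+\ln n)=O\bigl(\sqrt{m\ln n/C}\bigr).
\]
So for large $C$, with probability at least $3/4$, the truthful loss of
forecaster~1 exceeds the minimum by more than $13\ln(24n)$.  By
Theorem~\ref{thm:main} with $\delta=1/4$, she wins with probability at most
$1/2$.
\end{proof}

\section{Proofs from Section~\ref{sec:truthful}}
\label{app:truthful}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
The ground truth of one event takes finitely many values, all in $(0,1)$, so
Theorem~\ref{thm:exist} gives an equilibrium for large $m$.  Apply
Theorem~\ref{thm:truthful} with $\delta=1/m$, so that $\Lambda=O(\log m)$.
Since $n$ is fixed, it suffices to show, for each $i$, that
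$1/m\leq\pi_i\leq1-1/m$ with probability $1-o(1)$.

Let $X_t\in\mathbb R^{n-1}$ have coordinates
$(p_{jt}-y_t)^2-(p_{it}-y_t)^2$ for $j\neq i$.  These vectors are bounded and
i.i.d.\ with mean zero.  The matrix
$\Sigma=\E[\operatorname{Cov}(X_t\mid x_{it})]$ is positive definite.  Indeed,
suppose a linear combination of the coordinates is determined by $x_{it}$.  By
full support and nonconstant beliefs, we can vary $x_{jt}$ alone so as to
change coordinate $j$ and no other.  The coefficient of coordinate $j$ must
then be zero.

Let $M_m=m^{-1/2}\sum_t\E[X_t\mid x_{it}]$.  This vector has mean zero and
bounded variance, so it is bounded in probability.  Condition on an infinite
sequence of signals of $i$.  Almost surely the average conditional covariance
tends to $\Sigma$, and by the Lindeberg central limit theorem
$m^{-1/2}\sum_tX_t-M_m$ converges in distribution to $N(0,\Sigma)$.  The
convergence is uniform over translates of the positive orthant, because the
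limit has a density.

Now $\lead_i$ is the smallest coordinate of $\sum_tX_t$, and
$13\Lambda=o(\sqrt m)$.  Hence $\pi_i-\Phi(M_m)\to0$ almost surely, where
$\Phi(\mu)$ is the $N(\mu,\Sigma)$ probability of the positive orthant.  As
$\Phi$ is continuous with values in $(0,1)$, the variable $\pi_i$ is bounded
away from $0$ and $1$ in probability.  This proves the claim.
\end{proof}

\section{Proofs from Section~\ref{sec:exist}}
\label{app:exist}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Reflecting coordinates preserves losses and the interval $[c,1-c]$, so assume
$v=0$.  Identify an outcome with the set $J$ of events that occur, and let
$\mu$ be its distribution.  Write $r(J)=\sum_{t\in J}r_t$.  The advantage of a
report $r$ over the report $0$ is
\[
\adv_r(J)=L(0)-L(r)=2r(J)-\norm r^2 .
\]
Let $A(J)$ be the largest advantage of an opponent.  Adding or removing one
event changes $A$ by at most $2$.  A report $z$ wins strictly when
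$\adv_z(J)>A(J)$.  The report $0$ wins with probability
\begin{equation}
\label{eq:U}
U\leq\mu(A<0)+\tfrac12\mu(A=0).
\end{equation}

\paragraph{Step 1: the replacement.}
Let $s=\lceil4/c\rceil$ and $h=1/s$.  Fix $\tau>0$, depending only on $c$,
such that
\begin{equation}
\label{eq:tau}
8\sqrt\tau\leq h/16
\qquad\text{and}\qquad
16\tau\ln(1/c)/c^2\leq c^2/4 .
\end{equation}
The first condition implies $\tau\leq h$, $3\tau\leq c/2$, and
$6\tau s\leq1/4$.  Let $\ell=\lceil2s\tau^2m\rceil$.  Choose $C(c)$ so large
that $m\geq C(c)\ln n$ and $n\geq2$ imply
\begin{gather}
\tau^2m\geq1,\qquad \ell\leq\tau m,\qquad h\ell>8,\qquad
\ell h^2/128\geq\ln(2n), \label{eq:m1}\\
2(m+1)2^{-\ell}\leq\tfrac12,\qquad
4(m+1)e^{-c^2m/2}<\tfrac c2\,e^{-c^2m/4}. \label{eq:m2}
\end{gather}
In particular $s\ell\leq m/2$.

Let $K$ be a uniformly random set of $s\ell$ events.  Put $z_t=h$ for $t\in K$
and $z_t=\tau$ otherwise.  Let $V$ be the probability, over $K$ and $J$, that
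$z$ wins strictly.  We must show that $V\geq U$.

We have $\norm z^2\leq h\ell+\tau^2m$, which is at most both $4\tau^2m$ and
$3h\ell/2$.  Therefore, for every $K$ and $J$,
\begin{align}
\adv_z(J)&\geq2\tau|J|-4\tau^2m, \label{eq:z1}\\
\adv_z(J)&\geq h\ell/2 \qquad\text{if } |J\cap K|\geq\ell. \label{eq:z2}
\end{align}
Call $J$ \emph{small} if $|J|\leq3\tau m$, and let $F$ be the family of small
$J$ with $A(J)\leq2$.  Call an opposing report $r$ \emph{near} if
$\norm r^2\leq16\tau m$, and \emph{far} otherwise.  By Cauchy--Schwarz,
$\adv_r(J)\leq\norm r(2\sqrt{|J|}-\norm r)$.  So a far report satisfies
\begin{equation}
\label{eq:far}
\adv_r(J)<0\ \text{ if }|J|\leq4\tau m,
\qquad
\adv_r(J)<-2\tau m\ \text{ if $J$ is small}.
\end{equation}

\paragraph{Step 2: outcomes that are not small.}
If $J$ is not small, then $\adv_z(J)>2\tau^2m\geq2$ by \eqref{eq:z1}.  Hence
$z$ wins strictly on every $J\notin F$ with $A(J)\leq2$, and
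$V\geq\mu(A\leq2)-\mu(F)$.  By \eqref{eq:U} and Lemma~\ref{lem:hybrid},
\begin{equation}
\label{eq:first}
V-U\;\geq\;\tfrac12\mu(0\leq A\leq2)-\mu(F)
\;\geq\;\frac{\mu(A\leq0)\,\mu(A\geq0)}{2(m+1)}-\mu(F).
\end{equation}

\paragraph{Step 3: small outcomes.}
We claim that
\begin{equation}
\label{eq:second}
V\geq2^\ell\mu(F).
\end{equation}
Fix $J\in F$.  Call a set $I$ of $\ell$ events outside $J$ \emph{good for $J$}
if $r(I)\leq h\ell/8$ for every near opponent $r$.  The coordinates of a near
report sum to at most $4\sqrt\tau\,m$.  At least $m/2$ events lie outside $J$,
so their average coordinate is at most $8\sqrt\tau\leq h/16$.  By
Theorem~\ref{thm:hoeffding} and \eqref{eq:m1}, a uniformly random $I$ fails to
be good with probability at most $n\exp(-\ell h^2/128)\leq1/2$.

If $I\subseteq K$ is good for $J$, then $z$ wins strictly on $J\cup I$.  Indeed,
its advantage there is at least $h\ell/2$ by \eqref{eq:z2}.  A near opponent has
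advantage at most $2+h\ell/4<h\ell/2$.  A far opponent has negative advantage
by \eqref{eq:far}, since $|J\cup I|\leq4\tau m$.

For fixed $K$, distinct pairs $(J,I)$ with $J\cap K=\emptyset$ and
$I\subseteq K$ have distinct unions.  Moreover
$\mu(J\cup I)\geq c^\ell\mu(J)$.  Thus
\[
V\geq\sum_{J\in F}c^\ell\mu(J)\;
\E_K\Bigl[\mathbf 1\{J\cap K=\emptyset\}\cdot
\#\{I\subseteq K: I\text{ is good for }J\}\Bigr].
\]
Draw the elements of $K$ one at a time.  Each misses $J$ with conditional
probability at least $1-6\tau$, so
$\Prob[J\cap K=\emptyset]\geq(1-6\tau)^{s\ell}\geq(3/4)^\ell$.  Given this
event, a uniform $\ell$-subset of $K$ is a uniform $\ell$-subset of the
complement of $J$.  The conditional expected number of good subsets is
therefore at least $\frac12\binom{s\ell}{\ell}\geq\frac12s^\ell$.  As
$cs\geq4$, we obtain $V\geq\frac12\,3^\ell\mu(F)$.  This implies
\eqref{eq:second}, because $\ell\geq2$.

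\paragraph{Step 4: conclusion.}
Suppose first that every opponent is far.  On a small $J$, \eqref{eq:z1} and
\eqref{eq:far} give $\adv_z(J)\geq-4\tau^2m\geq-2\tau m>A(J)$.  Together with
Step~2, $z$ wins strictly whenever $A(J)\leq2$, so $V\geq U$.

Suppose now that some opponent $r$ is near.  Let $H=\{t:r_t>c\}$, so that
$|H|\leq16\tau m/c^2$, and let $R=\sum_{t\notin H}r_t$.  The variable
$r(J\setminus H)$ lies in $[0,R]$ and has mean at least $cR$.  It is therefore
at least $cR/2$ with probability at least $c/2$.  Independently,
$H\subseteq J$ with probability at least $c^{|H|}$.  When both happen,
$2r(J)\geq2r(H)+cR\geq\norm r^2$.  By \eqref{eq:tau},
\begin{equation}
\label{eq:near}
\mu(A\geq0)\geq\tfrac c2\,e^{-c^2m/4}.
\end{equation}

Assume for contradiction that $V<U$.  Since $U\leq\mu(A\leq0)$, inequalities
\eqref{eq:first} and \eqref{eq:second} give
\[
\frac{\mu(A\leq0)\,\mu(A\geq0)}{2(m+1)}\;<\;\mu(F)\;<\;2^{-\ell}\mu(A\leq0).
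\]
By \eqref{eq:m2}, $\mu(A\geq0)<1/2$, and so $\mu(A\leq0)>1/2$.  The left
inequality now yields $\mu(A\geq0)<4(m+1)\mu(F)$.  Every $J\in F$ has
$|J|\leq cm/2$, whereas $\E|J|\geq cm$.  By Theorem~\ref{thm:hoeffding},
$\mu(F)\leq e^{-c^2m/2}$.  Thus $\mu(A\geq0)<4(m+1)e^{-c^2m/2}$, which
contradicts \eqref{eq:near} and \eqref{eq:m2}.  Hence $V\geq U$.
\end{proof}

\end{document}
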